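\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
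\newcommand{\br}{\mathbf{r}}
\newcommand{\Hrt}[2]{\mathcal{H}_{[#1,#2]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\stors}{\mathsf{stors}}
\newcommand{\SGen}{\overline{\Gen}}

\title{Extended tilting objects in the heart of an arbitrary interval of $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Argud\'in-Monroy, Mendoza and Parra introduced extended tilting objects and
characterized them in the heart $\Hrt{\bt_1}{\bt_2}$ of an interval of
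$t$-structures in two cases: when $\bt_2\leq\Sigma^{-1}\bt_1$, under an
additional hypothesis, and when $\Sigma^{-2}\bt_1\leq\bt_2$. We classify these
objects for every interval. A nonzero object $V$ of the heart is extended
tilting if and only if it is quasi-tilting in the abelian category
$\Hrt{\bt_1}{\Sigma^{-1}\bt_1}$ and every object of the heart is the cocone of a
morphism in the torsion class generated by $V$. We also classify the hearts in
which such an object exists. In algebraic triangulated categories they are
given, up to equivalence, by an abelian category with a projective generator, a
torsion-free class containing the projective objects, and an arbitrary torsion
class. Finally, we prove that extended tilting objects always have projective
dimension at most one, and we give an existence criterion in derived categories.
\end{abstract}

\section{Introduction}

Since the theorem of Brenner and Butler \cite{BB}, a tilting object has been
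understood through two torsion pairs, one in the given category and one over its
endomorphism ring. Happel, Reiten and Smal{\o} \cite{HRS} explained this by
means of $t$-structures \cite{BBD}: a torsion pair in a heart produces a second
$t$-structure, and hence a second abelian category. In this language, an abelian
category with a tilting object can be rebuilt from an abelian category with a
projective generator and a torsion pair whose torsion-free class contains the
projective objects. Versions of this statement, in different degrees of
generality, are found in \cite{HRS,R,CF,PS}.

Adachi, Enomoto and Tsukamoto \cite{AET} attached to any two $t$-structures
$\bt_1\leq\bt_2$ an extriangulated category $\C=\Hrt{\bt_1}{\bt_2}$, the heart of
the interval $[\bt_1,\bt_2]$. The usual abelian heart is
$\A=\Hrt{\bt_1}{\Sigma^{-1}\bt_1}$. Argud\'in-Monroy, Mendoza and Parra \cite{AMP}
then defined \emph{extended tilting objects} and proved two characterizations of
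them. Suppose first that $\bt_2\leq\Sigma^{-1}\bt_1$ and that $V\in\C$ satisfies
$\SGen_\A(V)\subseteq\C$. Then $V$ is extended tilting in $\C$ exactly when it is
quasi-tilting in $\A$ and this inclusion is an equality \cite[Thm. 5.19]{AMP}.
Suppose instead that $\Sigma^{-2}\bt_1\leq\bt_2$. Then a nonzero $V$ is extended
tilting exactly when $\bt_2=\Sigma^{-2}\bt_1$, the class $\A$ is cogenerating in
$\C$, and $V$ is a projective generator of $\A$ \cite[Thm. 5.21]{AMP}. Neither
theorem applies when $\Sigma^{-1}\bt_1<\bt_2<\Sigma^{-2}\bt_1$, or when $\bt_2$ is
not comparable with $\Sigma^{-1}\bt_1$.

Our purpose is to settle the problem for all intervals. With no hypothesis on
$\bt_1\leq\bt_2$ or on the ambient triangulated category, we prove that a nonzero
$V\in\C$ is extended tilting if and only if it is quasi-tilting in $\A$ and
\[
\C\subseteq\Sigma^{-1}\Gen_\A(V)\star\Gen_\A(V).
\]
Both theorems above are special cases. The classification leads to a tilting
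theorem in which the torsion pair of the classical statement is replaced by a
torsion-free class and a torsion class that are \emph{independent of each other}.

The paper proceeds as follows. Section 2 fixes the terminology and collects some
lemmas on copowers and projective generators. In Section 3 we work in any
extriangulated category with negative first extension. We show that a nonzero
extended tilting object $V$ satisfies $\Gen(V)=V^{\perp_1}$ and has projective
dimension at most one (see Proposition \ref{prop:pd}). In \cite{AMP} these
properties were obtained under additional conditions.

Section 4 contains the classification (see Theorem \ref{thm:main}), together with
a form of it that can be checked on cohomology. It implies that
$\bt_2\leq\Sigma^{-2}\bt_1$ whenever a nonzero extended tilting object exists. It
also removes the extra hypothesis from \cite[Thm. 5.19]{AMP}, and it turns the
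cogenerating condition of \cite[Thm. 5.21]{AMP} into the vanishing of
$\Hom(\Add(V),\Sigma^2\A)$ (see Corollary \ref{cor:cases}). We then fix $V$ and
determine all the $\bt_2$ for which it is extended tilting (see Theorem
\ref{thm:param}).

In Section 5 we describe the hearts themselves. Let $\Lc$ be an abelian category
with a projective generator, $\Y$ a torsion-free class containing the projective
objects, and $\Z$ any torsion class. The complexes over $\Lc$ with $H^0\in\Y$,
$H^1\in\Z$ and no other cohomology form the heart of an interval, in which the
projective generator is extended tilting. In an algebraic triangulated category,
every heart with a nonzero extended tilting object is of this form, for an
essentially unique triple $(\Lc,\Y,\Z)$ (see Theorem \ref{thm:structure} and
Corollary \ref{cor:bijection}). The classical situation is the one in which
$(\Z,\Y)$ is a torsion pair, and \cite[Thm. 5.21]{AMP} concerns the case
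$\Y=\Z=\Lc$. This should be compared with the tilting theory of $d$-extended
hearts developed in \cite{Zh,WZ}, and with the Brenner-Butler theorem that Liu and
Zhou \cite[Thm. 1.1]{LZ} obtain in that setting. Those works start from silting
objects, use $d$-fold quotients, and concern intervals of the form
$[\bt,\Sigma^{-d}\bt]$.

Finally, Section 6 deals with derived categories. For $\tau$-tilting finite
algebras, and for aisles of finite type over any ring, we decide whether an
extended tilting object exists in terms of the interval alone (see Corollary
\ref{cor:exist}). Using \cite{CHZ}, we also replace the sufficient conditions of
\cite[Cor. 5.25]{AMP} by a necessary and sufficient one (see Corollary
\ref{cor:HRS}). We end with examples that lie outside the scope of \cite{AMP}.

\section{Preliminaries}

Subcategories are full and closed under isomorphisms. Coproducts are never
assumed to exist. The symbol $V^{(I)}$ denotes a \textbf{copower} of $V$, that
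is, a coproduct of copies of $V$ that does exist; the set $I$ may be empty.

\subsection{Extriangulated categories and extended tilting objects}

Let $\Ec$ be an extriangulated category \cite[Def. 2.12]{NP} with negative first
extension $\E^{-1}$ \cite[Def. 2.3]{AET}. An abelian category is an example, with
$\E=\Ext^1$ and $\E^{-1}=0$. So is an extension-closed subcategory of a
triangulated category. In that case $\E(X,Y)=\Hom(X,\Sigma Y)$,
$\E^{-1}(X,Y)=\Hom(X,\Sigma^{-1}Y)$, and the conflations are the triangles with
three terms in the subcategory. We write $\X\star\Y$ for the class of middle terms
of conflations $X\to M\to Y$ with $X\in\X$ and $Y\in\Y$. The kernels of
$\Hom(V,-)$ and $\E(V,-)$ are denoted by $V^{\perp_0}$ and $V^{\perp_1}$.

An \textbf{$s$-torsion pair} is a pair $(\T,\F)$ of subcategories with
$\Ec=\T\star\F$ and $\Hom(\T,\F)=0=\E^{-1}(\T,\F)$. These pairs form a poset
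$\stors\Ec$, ordered by inclusion of the \textbf{$s$-torsion classes} $\T$. By
\cite[Props. 3.2 and 3.7]{AET}, we have $\T={}^{\perp_0}\F$ and
$\F=\T^{\perp_0}$, and the inclusion of $\T$ has a right adjoint. In particular,
$\T$ is closed under extensions, direct summands and existing coproducts.

For $V\in\Ec$, the class $\Gen(V)=\Gen_\Ec(V)$ consists of $0$ and of the objects
$X$ with a conflation $K\to V^{(I)}\xrightarrow{f}X$ such that $f\neq0$. Requiring
also that $K\in\Gen(V)$ defines $\Pres(V)$. The class of direct summands of
copowers of $V$ is $\Add(V)$.

\begin{defn}\cite[Def. 5.3]{AMP}
An object $V\in\Ec$ is \textbf{extended tilting} if it satisfies the three
conditions below.
\begin{itemize}
\item[(T1)] $(\Gen(V),V^{\perp_0})\in\stors\Ec$.
\item[(T2)] $\Gen(V)=\Pres(V)\subseteq V^{\perp_1}$.
\item[(T3)] $\Gen(V)$ is \textbf{cogenerating}: each $X\in\Ec$ has a conflation
$X\to G\to X'$ with $G\in\Gen(V)$.
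\end{itemize}
\end{defn}

We call $V$ a \textbf{projective generator} of $\Ec$ if $\E(V,\Ec)=0$ and each
$X\in\Ec$ has a conflation $K\to V^{(I)}\to X$. This term will also be applied to
extension-closed subcategories, with their induced structure. The facts in the
next lemma are standard; compare \cite[Lems. 5.4 and 5.18]{AMP}.

\begin{lem}\label{lem:basic}
The following statements hold for $V\in\Ec$.
\begin{enumerate}
\item If $\E(V,X)=0$, then $\E(\Add(V),X)=0$.
\item If $V$ is a projective generator of $\Ec$, then $\Add(V)$ is the class of
projective objects of $\Ec$.
\item If $V$ lies in an $s$-torsion class $\G$, then the copowers of $V$ in $\G$
and in $\Ec$ are the same.
\item Let $V$ be a projective generator of an $s$-torsion class $\G$, and let
$X\to G\to G'$ be a conflation with $G,G'\in\G$. If $\E(V,X)=0$, then $X\in\G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a conflation $X\to M\to V^{(I)}$, every coprojection $V\to V^{(I)}$ lifts to
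$M$. The lifts assemble into a section, so the conflation splits.

(b) The objects of $\Add(V)$ are projective by (a). If $X$ is projective, then a
conflation $K\to V^{(I)}\to X$ splits.

(c) The inclusion of $\G$ is a left adjoint and so preserves coproducts.
Conversely, $\G$ is closed under the coproducts that exist in $\Ec$.

(d) Take a conflation $K\to V^{(I)}\to G'$ in $\G$. By \cite[Prop. 3.15]{NP}, there
are conflations $K\to M\to G$ and $X\to M\to V^{(I)}$. The first shows that
$M\in\G$, and the second splits by (a) and (c). Hence $X\in\G$.
\end{proof}

Let $\A$ be abelian. We write $\Sub_\A(\X)$ and $\Quot_\A(\X)$ for the classes of
subobjects and of quotients of objects of $\X$, and we put
$\SGen_\A(V):=\Sub_\A(\Gen_\A(V))$. An object $V$ is \textbf{quasi-tilting} if
$(\Gen(V),V^{\perp_0})$ is a torsion pair and
$\Gen(V)=\Pres(V)=\SGen(V)\cap V^{\perp_1}$. It is \textbf{tilting} if, in
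addition, $\SGen(V)=\A$. See \cite[Def. 6.1]{PSV} and \cite[Def. 5.16]{AMP}.

\begin{lem}\label{lem:qt}
Let $\G$ be a torsion class of an abelian category $\A$ and let $V\in\G$. Then $V$
is quasi-tilting with $\Gen(V)=\G$ if, and only if, $V$ is a projective generator
of $\G$.
\end{lem}

\begin{proof}
Necessity follows from the definitions and Lemma \ref{lem:basic}(c). Let $V$ be a
projective generator of $\G$. As $\G$ is closed under coproducts and quotients, we
get $\G=\Gen(V)=\Pres(V)$, and thus $\G^{\perp_0}=V^{\perp_0}$. Clearly
$\G\subseteq\SGen(V)\cap V^{\perp_1}$, and Lemma \ref{lem:basic}(d) gives the
reverse inclusion.
\end{proof}

\subsection{Intervals of $t$-structures}

Let $\D$ be a triangulated category. Its $s$-torsion pairs are its $t$-structures,
written in the form $(\D^{\leq0},\D^{\geq1})$ \cite[Lem. 3.3]{AET}. We write
$\bt=(\T,\F)$ and $\bt_i=(\T_i,\F_i)$; note that $\bt\leq\Sigma^{-1}\bt$. For
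$\bt_1\leq\bt_2$, the \textbf{heart} of the interval $[\bt_1,\bt_2]$ is the
extension-closed subcategory $\Hrt{\bt_1}{\bt_2}:=\F_1\cap\T_2$.

\begin{thm}\label{thm:AET}\cite[Thm. 3.9]{AET}
For $\bt_1\leq\bt_2$ in $\stors\D$, the assignment
$\bt\mapsto(\Hrt{\bt_1}{\bt},\Hrt{\bt}{\bt_2})$ is an isomorphism of posets
$[\bt_1,\bt_2]\to\stors\Hrt{\bt_1}{\bt_2}$. Its inverse sends $(\X,\Y)$ to
$(\T_1\star\X,\Y\star\F_2)$. In particular,
$\T=\T_1\star\Hrt{\bt_1}{\bt}$ and
$\Hrt{\bt_1}{\bt_2}=\Hrt{\bt_1}{\bt}\star\Hrt{\bt}{\bt_2}$.
\end{thm}

\begin{rem}\label{rem:copowers}
Taking $\bt_2=(\D,0)$ shows that every heart $\Hrt{\bt_1}{\bt}$ is an $s$-torsion
class in $\F_1$. By Lemma \ref{lem:basic}(c), an object $V$ has the same copowers,
and the same class $\Add(V)$, in all the hearts $\Hrt{\bt_1}{\bt}$ that contain it.
\end{rem}

For $\br\in\stors\D$, the category $\Hc=\Hrt{\br}{\Sigma^{-1}\br}$ is abelian and
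comes with cohomology functors $H^i:\D\to\Hc$ \cite[Sect. 1.3]{BBD}. We call it an
\textbf{abelian heart}. An object $X$ of
$\Hrt{\br}{\Sigma^{-2}\br}=\Hc\star\Sigma^{-1}\Hc$ has a canonical triangle
\begin{equation}\label{eq:kappa}
\Sigma H^0X\longrightarrow\Sigma X\xrightarrow{\ p_X\ }H^1X
\xrightarrow{\ \kappa_X\ }\Sigma^2H^0X.
\end{equation}
Every morphism $N\to\Sigma^2M$ with $M,N\in\Hc$ is isomorphic to some $\kappa_X$, as
one sees by completing it to a triangle.

\section{Quotients and projective dimension}

In this section $\Ec$ is any extriangulated category with negative first
extension. Our starting point is that, for a nonzero extended tilting object, the
requirement $f\neq0$ in the definition of $\Gen(V)$ has no effect. The device of
adding a summand $V$ is taken from the proof of \cite[Prop. 5.20(d1)]{AMP}.

When $\Ec$ is small, the group $\E^2(V,X)$ is generated by the classes of pairs
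$(\eta,\delta)\in\E(C,X)\times\E(V,C)$. These classes are additive in each entry
and satisfy $(\eta'\cdot f,\delta)=(\eta',f\cdot\delta)$; see \cite[Sect. 3.2]{GNP}
and \cite[Sect. 5.1]{AMP}. One says that $V$ has projective dimension at most one
if $\E^2(V,-)=0$.

\begin{prop}\label{prop:pd}
For a nonzero extended tilting object $V\in\Ec$ and $\G:=\Gen(V)$, the following
statements hold.
\begin{enumerate}
\item If $A\to G\to X$ is a conflation and $G\in\G$, then $X\in\G$.
\item $V$ is a projective generator of $\G$, and $\G=V^{\perp_1}$.
\item If $\Ec$ is small, then $V$ has projective dimension at most one.
\end{enumerate}
\end{prop}

\begin{proof}
(a) There is a deflation $V^{(I)}\to G$, with $I=\emptyset$ if $G=0$. Deflations are
closed under composition, so we obtain a deflation $q:V^{(I)}\to X$. Now
$1_V\oplus q:V\oplus V^{(I)}\to V\oplus X$ is a nonzero deflation whose domain is a
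copower of $V$. Thus $V\oplus X\in\G$. By (T1), $\G$ is closed under direct
summands, and so $X\in\G$.

(b) We have $V\in\G$ because $1_V\neq0$. Then $V$ is a projective generator of $\G$
by (T2) and Lemma \ref{lem:basic}(c). Let $X\in V^{\perp_1}$. By (T3) and (a), there
is a conflation $X\to G\to G'$ with $G,G'\in\G$. Hence $X\in\G$ by Lemma
\ref{lem:basic}(d).

(c) We argue as in \cite[Cor. 2.6]{PSV} and \cite[Lem. 5.9]{AMP}. Take
$(\eta,\delta)$ as above and realize $\eta$ by $X\to M\to C$. By (T3), there is an
inflation $M\to G$ with $G\in\G$. Axiom (ET4) of \cite{NP} provides a conflation
$\eta':X\to G\to C'$ and a morphism $f:C\to C'$ with $\eta=\eta'\cdot f$. By (a),
$C'\in\G$, so $f\cdot\delta\in\E(V,C')=0$. Therefore the class of $(\eta,\delta)$ is
zero.
\end{proof}

Statement (c) is trivial for $V=0$. Thus the conclusion of \cite[Prop. 5.11]{AMP}
holds without any of the three alternative conditions imposed there.

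\section{Extended tilting objects in arbitrary hearts}

Throughout this section $\D$ is a triangulated category, $\bt_1\in\stors\D$, and
$\A:=\Hrt{\bt_1}{\Sigma^{-1}\bt_1}$. Observe that
$X\in\Sigma^{-1}\G\star\G$ means that there is a triangle
$X\to G^0\to G^1\to\Sigma X$ with $G^0,G^1\in\G$. We begin with a test for this
property, which will be applied to two different abelian hearts.

\begin{lem}\label{lem:cocone}
Let $\Hc$ be an abelian heart in $\D$, let $\G$ be either a torsion class or a
torsion-free class of $\Hc$, and let $V$ be a projective generator of $\G$. The
following statements are equivalent for $X\in\D$.
\begin{enumerate}
\item $X\in\Sigma^{-1}\G\star\G$.
\item $X\in\Hc\star\Sigma^{-1}\Hc$, $H^0X\in\Sub_\Hc(\G)$, $H^1X\in\Quot_\Hc(\G)$, and
$\kappa_X\circ f=0$ for every $f:V'\to H^1X$ with $V'\in\Add_\G(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b) Take a triangle
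$X\to G^0\xrightarrow{d}G^1\xrightarrow{w}\Sigma X$ with $G^0,G^1\in\G$. Since
$\Hc\star\Sigma^{-1}\Hc$ is closed under extensions, it contains $X$. We get an exact
sequence
\[
0\to H^0X\to G^0\xrightarrow{\ d\ }G^1\xrightarrow{\ p_Xw\ }H^1X\to0
\]
in $\Hc$. The object $\im d$ is both a quotient of $G^0$ and a subobject of $G^1$, so
it lies in $\G$. Hence $\Ext^1_\Hc(V',\im d)=0$ for $V'\in\Add_\G(V)$, and every
$f:V'\to H^1X$ factors through $p_Xw$. As $\kappa_Xp_X=0$, we get $\kappa_Xf=0$.

(b)$\Rightarrow$(a) There are exact sequences
\[
0\to K\to V^{(I)}\xrightarrow{\ f\ }H^1X\to0
\qquad\text{and}\qquad
0\to H^0X\xrightarrow{\ j\ }G\to G'\to0
\]
with $K,V^{(I)},G,G'\in\G$. Indeed, if $\G$ is a torsion class, then $H^1X\in\G$ and
the cokernel of any monomorphism $H^0X\to G$ with $G\in\G$ is in $\G$. If $\G$ is a
torsion-free class, then the kernel of any epimorphism $V^{(I)}\to H^1X$ is in $\G$,
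and we may take $G=H^0X$.

Since $\kappa_Xf=0$, we can write $f=p_Xw$. Complete $w$ to a triangle
$X\to M\to V^{(I)}\xrightarrow{w}\Sigma X$. Then $M\in\Hc\star\Sigma^{-1}\Hc$, and
\[
0\to H^0X\to H^0M\to V^{(I)}\xrightarrow{\ f\ }H^1X\to H^1M\to0
\]
is exact. So $M\in\Hc$, and there is an exact sequence $0\to H^0X\to M\to K\to0$. Its
push-out along $j$ yields exact sequences $0\to G\to G^0\to K\to0$ and
$0\to M\to G^0\to G'\to0$. The first gives $G^0\in\G$. By the second and the
octahedral axiom, the cone of $X\to M\to G^0$ is an extension of $G'$ by $V^{(I)}$.
It therefore belongs to $\G$.
\end{proof}

\subsection{The classification}

In the next theorem, cohomology is taken with respect to $\A$. The truncation
argument that opens the proof is a variant of the one in
\cite[Prop. 5.20(a)]{AMP}.

\begin{thm}\label{thm:main}
Let $\bt_1\leq\bt_2$ in $\stors\D$ and $\C:=\Hrt{\bt_1}{\bt_2}$. The following
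statements are equivalent for a nonzero object $V\in\C$.
\begin{enumerate}
\item $V$ is an extended tilting object of $\C$.
\item $V$ is a quasi-tilting object of $\A$ and
$\C\subseteq\Sigma^{-1}\Gen_\A(V)\star\Gen_\A(V)$.
\item $V$ is a quasi-tilting object of $\A$, $\bt_2\leq\Sigma^{-2}\bt_1$, and every
$X\in\C$ satisfies
\begin{enumerate}[label=(c\arabic*)]
\item $H^0X\in\SGen_\A(V)$ and $H^1X\in\Gen_\A(V)$;
\item $\kappa_X\circ f=0$ for every $f:V'\to H^1X$ with $V'\in\Add(V)$.
\end{enumerate}
\end{enumerate}
Moreover, suppose that they hold, and let $\bt\in[\bt_1,\Sigma^{-1}\bt_1]$ be given
by $\Hrt{\bt_1}{\bt}=\Gen_\A(V)$. Then $\bt\leq\bt_2\leq\Sigma^{-1}\bt$, and in $\C$
we have $\Gen_\C(V)=\Gen_\A(V)$ and $V^{\perp_0}=\Hrt{\bt}{\bt_2}$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) Put $\G:=\Gen_\C(V)$. By (T1) and Theorem \ref{thm:AET}, there is
$\bt=(\T,\F)\in[\bt_1,\bt_2]$ with $\G=\F_1\cap\T$. We claim that $\G\subseteq\A$.
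For $G\in\G$, the truncation given by $\Sigma^{-1}\bt_1$ is a triangle
\[
A\to G\to B\to\Sigma A\qquad\text{with }A\in\A,\ B\in\Sigma^{-1}\F_1.
\]
Since $\Sigma A\in\T_1\subseteq\T$, we have $B\in\T$, and then $\Sigma B\in\T$. Both
$B$ and $\Sigma B$ lie in $\F_1$, so both lie in $\G$. Now (T2) gives
$\Hom(V,\Sigma B)=\E(V,B)=0$. Thus $\Sigma B\in\G\cap V^{\perp_0}$, which is zero by
(T1). Hence $G\cong A$, as claimed.

It follows that $\T=\T_1\star\G\subseteq\Sigma^{-1}\T_1$. So
$\bt\in[\bt_1,\Sigma^{-1}\bt_1]$, and $\G$ is a torsion class of $\A$ by Theorem
\ref{thm:AET}. By Proposition \ref{prop:pd}(b) and Lemma \ref{lem:qt}, $V$ is
quasi-tilting in $\A$ and $\Gen_\A(V)=\G$. Finally, (T3) and Proposition
\ref{prop:pd}(a) give $\C\subseteq\Sigma^{-1}\G\star\G$.

(b)$\Rightarrow$(a) Put $\G:=\Gen_\A(V)$, and let $\bt=(\T,\F)$ be as in the last
part of the statement, so that $\T=\T_1\star\G$. By Remark \ref{rem:copowers}, $V$
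has the same copowers in $\A$ and in $\C$. Each $G\in\G$ is the cone of a morphism
$K\to V^{(I)}$ in $\A$. Since $V^{(I)}\in\T_2$ and $\Sigma K\in\T_1\subseteq\T_2$, we
get $G\in\T_2$. Therefore $\G\subseteq\C$ and $\bt\leq\bt_2$. The hypothesis gives
\begin{equation}\label{eq:shift}
\Sigma\C\subseteq\G\star\Sigma\G\subseteq\T.
\end{equation}
As $\T_2=\T_1\star\C$, this implies $\bt_2\leq\Sigma^{-1}\bt$.

The equality $\G=\Pres_\A(V)$ shows that $\G\subseteq\Gen_\C(V)$, and then that
$\G\subseteq\Pres_\C(V)$. Conversely, let $K\to V^{(I)}\to X$ be a conflation in $\C$.
Then $\Sigma K\in\T$ by \eqref{eq:shift}, and hence $X\in\F_1\cap\T=\G$. So
$\Gen_\C(V)=\Pres_\C(V)=\G$. Since $\E(V,\G)=\Ext^1_\A(V,\G)=0$, condition (T2)
holds. Condition (T3) follows from $\C\subseteq\Sigma^{-1}\G\star\G$.

By Theorem \ref{thm:AET}, $(\G,\Hrt{\bt}{\bt_2})\in\stors\C$. Let $X\in\C$ have
torsion part $G\in\G$. Then $\Hom(V,X)\cong\Hom(V,G)$, and this group vanishes only
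if $G=0$, because $G$ is a quotient in $\A$ of a copower of $V$. Thus
$V^{\perp_0}=\Hrt{\bt}{\bt_2}$ in $\C$. This proves (T1), as well as the last part of
the statement.

(b)$\Leftrightarrow$(c) Since $\T_2=\T_1\star\C$, the inequality
$\bt_2\leq\Sigma^{-2}\bt_1$ is equivalent to $\C\subseteq\A\star\Sigma^{-1}\A$. It
remains to apply Lemma \ref{lem:cocone} to the torsion class $\Gen_\A(V)$ of $\A$,
which has $V$ as a projective generator by Lemma \ref{lem:qt}.
\end{proof}

When $\bt_2$ is comparable with $\Sigma^{-1}\bt_1$, the criterion simplifies.

\begin{cor}\label{cor:cases}
Let $\bt_1\leq\bt_2$ and let $V$ be a nonzero object of $\C:=\Hrt{\bt_1}{\bt_2}$.
\begin{enumerate}
\item Let $\bt_2\leq\Sigma^{-1}\bt_1$. Then $V$ is extended tilting in $\C$ if, and
only if, it is quasi-tilting in $\A$ and $\C\subseteq\SGen_\A(V)$.
\item Let $\Sigma^{-1}\bt_1\leq\bt_2$ and $\N:=\Hrt{\bt_1}{\Sigma\bt_2}$. Then $V$ is
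extended tilting in $\C$ if, and only if, it is tilting in $\A$,
$\N\subseteq\Gen_\A(V)$, and all composites $V'\to N\to\Sigma^2A$ with
$V'\in\Add(V)$, $N\in\N$ and $A\in\A$ are zero.
\item Let $\Sigma^{-2}\bt_1\leq\bt_2$. Then $V$ is extended tilting in $\C$ if, and
only if, $\bt_2=\Sigma^{-2}\bt_1$, $V$ is a projective generator of $\A$, and
$\Hom(\Add(V),\Sigma^2\A)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Theorem \ref{thm:main}(c). In (a) we have $\C\subseteq\A$, so $H^1(\C)=0$. In
(b) we have $\C=\A\star\Sigma^{-1}\N$, and $\bt_2\leq\Sigma^{-2}\bt_1$ is equivalent
to $\N\subseteq\A$. When this holds, $H^0(\C)=\A$, $H^1(\C)=\N$, and every morphism
$N\to\Sigma^2A$ is of the form $\kappa_X$ with $X\in\C$. For (c), note that
$\A\subseteq\N$. So the inclusion $\N\subseteq\Gen_\A(V)$ in (b) means that
$\N=\A=\Gen_\A(V)$. Now use Lemma \ref{lem:qt}, and take $N=V'$ in the last condition
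of (b).
\end{proof}

\begin{rem}
Item (a) reduces to \cite[Thm. 5.19]{AMP} when $\SGen_\A(V)\subseteq\C$. Item (c),
together with Theorem \ref{thm:main}(b) and Proposition \ref{prop:pd}(b), contains
\cite[Thm. 5.21]{AMP} for $V\neq0$. The zero object behaves differently. Conditions
(T1) and (T2) always hold for it, so it is extended tilting in $\C$ if and only if
$\Sigma\C\subseteq\C$. This happens for $\bt_1=(0,\D)$ and $\bt_2=(\D,0)$, where
$\Sigma^{-2}\bt_1<\bt_2$ if $\D\neq0$. Hence the final assertion of
\cite[Thm. 5.21]{AMP} needs the hypothesis $V\neq0$.
\end{rem}

\subsection{The intervals of a quasi-tilting object}\label{sub:param}

We now fix a nonzero quasi-tilting object $V$ of $\A$ and let $\bt_2$ vary. Put
$\G:=\Gen_\A(V)$ and let $\bt$ be as in Theorem \ref{thm:main}. Since
$\Sigma\bt\leq\bt_1\leq\bt$, the class $\G=\Hrt{\bt_1}{\bt}$ is a torsion-free class of
the abelian heart $\B:=\Hrt{\Sigma\bt}{\bt}$. Define
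\[
\Lc_V:=\Quot_\B(\G).
\]
Let $\Lc_V^\circ$ be the class of those $Z\in\Lc_V$ for which all composites
$V'\to Z\to\Sigma^2G$ with $V'\in\Add(V)$ and $G\in\G$ are zero.

\begin{thm}\label{thm:param}
The assignment $\bt_2\mapsto\Z:=\Sigma\Hrt{\bt}{\bt_2}$ is an isomorphism between the
following posets.
\begin{enumerate}
\item The $t$-structures $\bt_2\geq\bt_1$ such that $V$ is an extended tilting object
of $\Hrt{\bt_1}{\bt_2}$.
\item The torsion classes $\Z$ of $\B$ that are contained in $\Lc_V^\circ$.
\end{enumerate}
Under this correspondence, $\Hrt{\bt_1}{\bt_2}=\G\star\Sigma^{-1}\Z$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, each $\bt_2$ in (a) belongs to $[\bt,\Sigma^{-1}\bt]$. By
Theorem \ref{thm:AET}, the assignment is an isomorphism from this interval to the
poset of all torsion classes of $\B$, and
$\Hrt{\bt_1}{\bt_2}=\G\star\Sigma^{-1}\Z$. This heart contains $V$. By Theorem
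\ref{thm:main}(b), it remains to show that
\[
\G\star\Sigma^{-1}\Z\subseteq\Sigma^{-1}\G\star\G
\quad\Longleftrightarrow\quad\Z\subseteq\Lc_V^\circ.
\]
Take cohomology with respect to $\B$. As $X$ runs through $\G\star\Sigma^{-1}\Z$, the
morphism $\kappa_X$ of \eqref{eq:kappa} runs through all the morphisms
$Z\to\Sigma^2G$ with $Z\in\Z$ and $G\in\G$. So the equivalence is Lemma
\ref{lem:cocone} for the torsion-free class $\G$ of $\B$.
\end{proof}

\section{Hearts with an extended tilting object}

Our next goal is to rebuild a heart from one of its extended tilting objects. The
data needed for this are the following.

\begin{defn}
A \textbf{tilting triple} $(\Lc,\Y,\Z)$ consists of a nonzero abelian category $\Lc$
with a projective generator, a torsion-free class $\Y$ of $\Lc$ containing the
projective objects, and a torsion class $\Z$ of $\Lc$. We associate to it the
subcategory $\C(\Lc,\Y,\Z):=\Y\star\Sigma^{-1}\Z$ of $\D^b(\Lc)$.
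\end{defn}

Two standard facts will be used. First, let $\Lc$ be an abelian category with enough
projectives and let $\mathcal{P}$ be its subcategory of projective objects. Then
$L\mapsto\Hom(-,L)|_{\mathcal{P}}$ is an equivalence from $\Lc$ to the category
$\modd(\mathcal{P})$ of finitely presented contravariant functors on $\mathcal{P}$
\cite{Fr}. Second, if $\B$ is an abelian heart in an algebraic triangulated category
$\D$, then the inclusion of $\B$ extends to a triangle functor $\D^b(\B)\to\D$, called
a \textbf{realization functor}; see \cite[3.2]{KV} and \cite[Sect. 2.2]{CHZ}. Steps 1
and 2 below follow the usual comparison of extension groups of low degree, as in
\cite[Rem. 3.1.17]{BBD} and \cite[Prop. 3.1]{CHZ}.

\begin{thm}\label{thm:structure}
The following statements hold.
\begin{enumerate}
\item For a tilting triple $(\Lc,\Y,\Z)$, the category $\C(\Lc,\Y,\Z)$ is the heart of
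an interval of $t$-structures in $\D^b(\Lc)$. Every projective generator $P$ of $\Lc$
is an extended tilting object of it, with $s$-torsion pair $(\Y,\Sigma^{-1}\Z)$, and
$\Add(P)$ is the class of projective objects of $\Lc$.
\item Let $V$ be a nonzero extended tilting object of a heart
$\C=\Hrt{\bt_1}{\bt_2}$ in a triangulated category $\D$. With the notation of Section
\ref{sub:param}, $(\Lc_V,\G,\Z)$ is a tilting triple and $V$ is a projective generator
of $\Lc_V$. There is an equivalence $\Lc_V\simeq\modd(\Add(V))$ under which the
functors
\[
X\mapsto\Hom(-,X)|_{\Add(V)}\qquad\text{and}\qquad X\mapsto\E(-,X)|_{\Add(V)}
\]
give equivalences $\Gen_\C(V)\simeq\G$ and $V^{\perp_0}\simeq\Z$, respectively.
\item In the situation of (b), assume that $\B$ has a realization functor, as is the
case if $\D$ is algebraic. Then there is an equivalence
$\C(\Lc_V,\G,\Z)\to\C$ that sends $V$ to $V$, preserves conflations, and induces
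isomorphisms on $\E$ and on $\E^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\bt$ be the standard $t$-structure of $\D^b(\Lc)$, so that
$\Hrt{\Sigma\bt}{\bt}=\Lc$. By Theorem \ref{thm:AET}, there are
$\bt_1\in[\Sigma\bt,\bt]$ and $\bt_2\in[\bt,\Sigma^{-1}\bt]$ with
$\Hrt{\bt_1}{\bt}=\Y$ and $\Hrt{\bt}{\bt_2}=\Sigma^{-1}\Z$. Then
$\Hrt{\bt_1}{\bt_2}=\C(\Lc,\Y,\Z)$, and $\Y$ is a torsion class of
$\A=\Hrt{\bt_1}{\Sigma^{-1}\bt_1}$.

The copowers of $P$ in $\Lc$ are projective. So they lie in $\Y$ and are copowers in
$\Y$. For $Y\in\Y$, the kernel of an epimorphism $P^{(I)}\to Y$ of $\Lc$ is in $\Y$.
Hence $P$ is a projective generator of $\Y$, and $\Y$ and $\Lc$ have the same
projective objects. By Lemma \ref{lem:basic}(b), these objects form the class
$\Add(P)$. By Lemma \ref{lem:qt}, $P$ is quasi-tilting in $\A$ with $\Gen_\A(P)=\Y$.
In the notation of Section \ref{sub:param} we have $\B=\Lc=\Lc_P$. Also
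$\Lc_P^\circ=\Lc$, because $\Hom(\Add(P),\Sigma^2\Lc)=0$ in $\D^b(\Lc)$. The result now
follows from Theorems \ref{thm:param} and \ref{thm:main}.

(b) Write $\Lc:=\Lc_V$. This class is closed in $\B$ under finite direct sums and
quotients. It is closed under subobjects because $\G$ is. Therefore $\Lc$ is abelian,
its inclusion in $\B$ is exact, and the torsion pairs of $\B$ restrict to it. By
Theorem \ref{thm:param}, $\Z\subseteq\Lc$. So $\G$ is a torsion-free class and $\Z$ is
a torsion class of $\Lc$.

Since $V$ is a projective generator of $\G$, each $L\in\Lc$ has an exact sequence
\begin{equation}\label{eq:pres}
0\to K\to V^{(I)}\to L\to0,
\end{equation}
where the copower is formed in $\G$ and $K\in\G$. Let $L\to V'$ be an epimorphism with
$V'\in\Add(V)$. Its composite with $V^{(I)}\to L$ has kernel in $\G$, and therefore
splits. Thus $V'$ is projective in $\Lc$, and \eqref{eq:pres} shows that the
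projective objects of $\Lc$ are exactly those of $\Add(V)\subseteq\G$.

For a copower $V^{(J)}$ in $\G$, the canonical map
$\Hom(V^{(J)},-)\to\Hom(V,-)^J$ is a morphism of exact functors on $\Lc$. It is
invertible on $\G$, hence on $\Lc$ by \eqref{eq:pres}. So $V^{(J)}$ is a copower in
$\Lc$, and $V$ is a projective generator of $\Lc$. The first standard fact gives
$\Lc\simeq\modd(\Add(V))$. The last assertion follows, since $\Gen_\C(V)=\G$ and
$V^{\perp_0}=\Sigma^{-1}\Z$ by Theorem \ref{thm:main}, and
$\E(-,\Sigma^{-1}Z)=\Hom(-,Z)$.

(c) Let $F:\D^b(\Lc)\to\D$ be the composite of $\D^b(\Lc)\to\D^b(\B)$ with a
realization functor, and put $\C':=\C(\Lc,\G,\Z)$. The functor $F$ is the identity on
$\Lc$. It therefore commutes with truncations and with cohomology, the latter being
taken in $\D$ with respect to $\B$. As $\C=\G\star\Sigma^{-1}\Z$, we obtain
\begin{equation}\label{eq:reflect}
X\in\C'\quad\Longleftrightarrow\quad FX\in\C\qquad\text{for }X\in\D^b(\Lc).
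\end{equation}
Denote by $F^i_{X,Y}$ the map $\Hom(X,\Sigma^iY)\to\Hom(FX,\Sigma^iFY)$.

\textbf{Step 1}: for $G,G'\in\G$, the map $F^i_{G,G'}$ is bijective if $i\leq1$ and
injective if $i=2$. This is clear for $i\leq0$. Take \eqref{eq:pres} with $L=G$. In
both $\D^b(\Lc)$ and $\D$ we have $\Hom(V^{(I)},\Sigma G')=0$, and hence exact
sequences
\begin{gather*}
\Hom(V^{(I)},G')\to\Hom(K,G')\to\Hom(G,\Sigma G')\to0,\\
0\to\Hom(K,\Sigma G')\to\Hom(G,\Sigma^2G')\to\Hom(V^{(I)},\Sigma^2G').
\end{gather*}
The first shows that $F^1_{G,G'}$ is bijective; in particular, so is $F^1_{K,G'}$. The
last term of the second is zero in $\D^b(\Lc)$, and so $F^2_{G,G'}$ is injective.

\textbf{Step 2}: for $X,Y\in\C'$, the map $F^i_{X,Y}$ is bijective if $i\leq0$. Consider
the property of a pair $(X,Y)$ that $F^i_{X,Y}$ be bijective for $i\leq0$ and injective
for $i=1$. By Step 1, it holds when $X,Y\in\G\cup\Sigma^{-1}\G$. By the four and five
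lemmas, it is preserved by extensions in either variable. Finally,
$\C'\subseteq\Sigma^{-1}\G\star\G$ in $\D^b(\Lc)$, by (a) and Theorem \ref{thm:main}.
Note that we have also shown that $F^1_{X,Y}$ is injective.

\textbf{Step 3}: $F:\C'\to\C$ is dense. By Theorem \ref{thm:main}, each object of $\C$
is the cocone of a morphism $d$ in $\G$. It is then isomorphic to $FX$, where $X$ is the
cocone of $d$ in $\D^b(\Lc)$. By \eqref{eq:reflect}, $X\in\C'$.

\textbf{Step 4}: $F^1_{X,Y}$ is surjective for $X,Y\in\C'$. Let
$\delta:FX\to\Sigma FY$. By Steps 2 and 3, there is a triangle
\[
FY\xrightarrow{\ Fu\ }FM\longrightarrow FX\xrightarrow{\ \delta\ }\Sigma FY
\]
with $u:Y\to M$ in $\C'$. Complete $u$ to a triangle
$Y\to M\to X'\xrightarrow{\varepsilon}\Sigma Y$. There is an isomorphism
$\varphi:FX\to FX'$ with $\delta=F(\varepsilon)\circ\varphi$. By \eqref{eq:reflect},
$X'\in\C'$. Then $\varphi=F\psi$ for some $\psi$ by Step 2, and
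$\delta=F(\varepsilon\psi)$.

Thus $F:\C'\to\C$ is an equivalence that is bijective on $\E$ and $\E^{-1}$. It preserves
conflations because it is the restriction of a triangle functor.
\end{proof}

We do not know whether (c) remains true without a realization functor. In the next
result, two pairs $(\C,V)$ are called equivalent if there is an equivalence of
extriangulated categories that matches the classes $\Add(V)$. Two tilting triples are
called equivalent if there is an equivalence of abelian categories that matches the
classes $\Y$ and the classes $\Z$.

\begin{cor}\label{cor:bijection}
The constructions of Theorem \ref{thm:structure} are mutually inverse bijections between
the equivalence classes of:
\begin{enumerate}
\item pairs $(\C,V)$, where $\C$ is the heart of an interval of $t$-structures in an
algebraic triangulated category and $V$ is a nonzero extended tilting object of $\C$;
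\item tilting triples $(\Lc,\Y,\Z)$.
\end{enumerate}
If $\C$ is $\Hom$-finite over a field, then $\Lc\simeq\modd(\End(V))$.
\end{cor}

\begin{proof}
The classes $\Gen_\C(V)=V^{\perp_1}$ and $V^{\perp_0}$ depend only on the extriangulated
category $\C$ and on $\Add(V)$. By Theorem \ref{thm:structure}(b), so does the triple of
$(\C,V)$. In the other direction, $\D^b(\Lc)$ is algebraic, and an equivalence of triples
extends to the derived categories. Hence both maps are well defined. They are mutually
inverse by Theorem \ref{thm:structure}(a) and (c). In the $\Hom$-finite case no infinite
copower of $V$ exists, so $\Add(V)=\add(V)$.
\end{proof}

\begin{rem}
The position of $\bt_2$ is visible in the triple. Since $(\Hrt{\Sigma\bt}{\bt_1},\G)$ is
a torsion pair in $\B$ and $\Z=\Hrt{\Sigma\bt}{\Sigma\bt_2}$, we have
$\bt_2\leq\Sigma^{-1}\bt_1$ if and only if $\Hom(\Z,\G)=0$. If $\bt_2=\Sigma^{-1}\bt_1$,
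then $(\Z,\G)$ is a torsion pair in $\Lc_V$, and Theorem \ref{thm:structure} becomes the
tilting theorem for abelian categories recalled in the introduction. If
$\bt_2=\Sigma^{-2}\bt_1$, then $\G=\Z=\Lc_V=\A$.
\end{rem}

\section{Extended tilting objects in derived categories}

When $\bt_1$ is the standard $t$-structure of a derived category, the conditions of
Theorem \ref{thm:main} can be read off from the injective objects. Let $\A$ be an abelian
category with enough injectives, let $\D$ be $\D^b(\A)$ or $\D(\A)$, and put
$\bt_1=(\D^{\leq-1},\D^{\geq0})$. Fix $\bt_2\geq\bt_1$ and $\C:=\Hrt{\bt_1}{\bt_2}$. For
$I\in\A$, let
\[
\bt_2(I)\to I\to F_I\to\Sigma\,\bt_2(I)
\]
be the triangle given by $\bt_2$. As $\Sigma^{-1}F_I\in\F_2\subseteq\F_1$, we have
$\bt_2(I)\in\C$. The use of torsion parts of injective objects below is classical; for
extended module categories, see \cite[Lem. 3.1]{LZ}.

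\begin{thm}\label{thm:derived}
The following statements are equivalent for a nonzero $V\in\C$.
\begin{enumerate}
\item $V$ is an extended tilting object of $\C$.
\item $V$ is a quasi-tilting object of $\A$, $\bt_2\leq\Sigma^{-2}\bt_1$, and
$\Gen_\A(V)$ contains $H^1X$ for every $X\in\C$ and $\bt_2(I)$ for every injective
$I\in\A$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) In view of Theorem \ref{thm:main}, only the last condition needs a
proof. In the exact sequence
\[
\Hom(V,F_I)\to\Hom(V,\Sigma\,\bt_2(I))\to\Hom(V,\Sigma I)
\]
the first term is zero because $V\in\T_2$, and the last one because $I$ is injective. So
$\bt_2(I)\in V^{\perp_1}=\Gen_\A(V)$ by Proposition \ref{prop:pd}(b) and Theorem
\ref{thm:main}.

(b)$\Rightarrow$(a) Let $X\in\C$ and choose a monomorphism $H^0X\to I$ with $I$ injective.
Since $\Hom(X,I)\cong\Hom_\A(H^0X,I)$, it is induced by a morphism $X\to I$. The latter
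factors through some $v:X\to\bt_2(I)$, as $X\in\T_2$, and $H^0(v)$ is a monomorphism. Now
$\bt_2(I)\in\A$ and the cohomology of $X$ lies in degrees $0$ and $1$. Hence the cone $X'$
of $v$ belongs to $\A$ and has an exact sequence
\[
0\to\Coker H^0(v)\to X'\to H^1X\to0.
\]
Both end terms are in the torsion class $\Gen_\A(V)$, and so is $X'$. This verifies
Theorem \ref{thm:main}(b).
\end{proof}

\begin{cor}\label{cor:exist}
Let $\bt_1\neq\bt_2$, and suppose that we are in one of the two situations below.
\begin{enumerate}
\item[(i)] $\A=\modd(\Lambda)$ and $\D=\D^b(\A)$, where $\Lambda$ is a $\tau$-tilting
finite algebra of finite dimension over a field.
\item[(ii)] $\A=\Mod(R)$ and $\D=\D(\A)$, where $R$ is any ring, and $\T_2$ is of finite
type: $\T_2=\mathcal{S}^{\perp_0}$ for a set $\mathcal{S}$ of perfect complexes. This
includes the aisle of a compact silting complex.
\end{enumerate}
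Then $\C$ has a nonzero extended tilting object if, and only if,
$\bt_2\leq\Sigma^{-2}\bt_1$ and $\bt_2(I)\in\A$ for every injective $I\in\A$. In that case
it has one whose torsion class is $\C\cap\A$, the largest possible.
\end{cor}

\begin{proof}
We first show that $\C\cap\A=\T_2\cap\A$ equals $\Gen_\A(W)$ for a quasi-tilting object
$W$. This class is closed under extensions. It is closed under quotients because
$\Sigma\A\subseteq\T_2$.

In case (i), it is therefore a torsion class, and it is functorially finite by
\cite[Thm. 3.8]{DIJ}. By \cite[Prop. 1.1]{AIR}, it is generated by a module $W$ that is
tilting over the quotient of $\Lambda$ by the annihilator of the class. So $W$ is a
projective generator of the class, and Lemma \ref{lem:qt} applies.

In case (ii), let $S\in\mathcal{S}$ be a bounded complex of finitely generated projective
modules. Suppose that its lowest nonzero term $S^n$ has $n<0$. Since $\Hom(S,\T_1)=0$, the
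projection $S\to\Sigma^{-n}S^n$ is null-homotopic. Then $d_S^n$ is a split monomorphism
and can be cancelled. We may thus assume that $S^n=0$ for $n<0$, and then
$\Hom(S,M)=\Coker\Hom_R(d_S^0,M)$ for every module $M$. So $\T_2\cap\A$ consists of the
modules $M$ for which all the maps $\Hom_R(d^0_S,M)$ are surjective. Marks and
\v{S}\v{t}ov\'i\v{c}ek \cite{MS} proved that a class defined in this way, by a set of
morphisms between finitely generated projective modules, is $\Gen(W)$ for a silting module
$W$; see also \cite[Thm. 3.1]{AH}. Silting modules are quasi-tilting by
\cite[Prop. 3.10]{AMV}.

The two conditions of the statement are necessary by Theorem \ref{thm:derived}. Assume that
they hold. Then $\bt_2(I)\in\C\cap\A$ for $I$ injective. For $X\in\C$, the triangle
\eqref{eq:kappa} gives $H^1X\in\C\cap\A$, since $\Sigma X$ and $\Sigma^2H^0X$ are in
$\T_2$. As $\bt_1\neq\bt_2$, there is a nonzero $X\in\C$, and either $H^1X\neq0$ or
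$X\in\A$. Hence $W\neq0$, and $W$ is extended tilting by Theorem \ref{thm:derived}.
\end{proof}

We turn to the situation of \cite[Cor. 5.25]{AMP}. Let $(\X,\Y)$ be a torsion pair in an
arbitrary abelian category $\A_0$, let $\Hc=\Sigma\Y\star\X\subseteq\D^b(\A_0)$ be its
Happel-Reiten-Smal{\o} tilt, and let $G:\D^b(\Hc)\to\D^b(\A_0)$ be a realization functor.
Chen, Han and Zhou \cite[Thm. A]{CHZ} proved that $G$ is an equivalence if and only if its
essential image contains $\A_0$.

\begin{cor}\label{cor:HRS}
A nonzero object $V$ is extended tilting in $\Hc\star\Sigma^{-1}\Hc$ if, and only if, $V$ is
a projective generator of $\Hc$ and $G$ is an equivalence.
\end{cor}

\begin{proof}
If $V$ is extended tilting, then it is a projective generator of $\Hc$ by Corollary
\ref{cor:cases}(c). By Theorem \ref{thm:main}(b),
\[
\A_0=\X\star\Y\subseteq\Hc\star\Sigma^{-1}\Hc\subseteq\Sigma^{-1}\Hc\star\Hc,
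\]
and the last class lies in the essential image of $G$. Conversely, if $G$ is an equivalence
and $V$ is a projective generator of $\Hc$, then
$\Hom(V',\Sigma^2H)\cong\Ext^2_\Hc(V',H)=0$ for $V'\in\Add(V)$ and $H\in\Hc$. So Corollary
\ref{cor:cases}(c) applies.
\end{proof}

\begin{example}
Let $\Lc$ be the category of abelian groups, $\Y$ the class of torsion-free groups and $\Z$
the class of divisible groups. By Theorem \ref{thm:structure}(a), the group $\mathbb{Z}$ is
extended tilting in $\C=\C(\Lc,\Y,\Z)$. Here $\A$ consists of the complexes with $H^0$
torsion-free, $H^1$ torsion and no other cohomology. The object $\Sigma^{-1}\mathbb{Q}$ is in
$\C$ but not in $\A$, while $\Sigma^{-1}(\mathbb{Z}/2)$ is in $\A$ but not in $\C$. So
$\bt_2$ is not comparable with $\Sigma^{-1}\bt_1$.
\end{example}

\begin{example}
Let $\Lambda$ be a path algebra of type $A_2$, with almost split sequence
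$0\to S\to P\to T\to0$, and let $\A=\modd(\Lambda)$. The class $\add(T)$ is a torsion class,
so $\C=\A\star\Sigma^{-1}\add(T)$ is a heart with
$\Sigma^{-1}\bt_1<\bt_2<\Sigma^{-2}\bt_1$. By Corollary \ref{cor:cases}(b), both $S\oplus P$
and $P\oplus T$ are extended tilting in $\C$. Thus the uniqueness of $\Add(V)$, which holds
for $\bt_2=\Sigma^{-2}\bt_1$ \cite[Prop. 5.20(d3)]{AMP}, fails for shorter intervals.
Moreover, by Corollary \ref{cor:cases}(a), $V=P\oplus T$ is extended tilting in the heart
$\add(V)$. This heart does not contain $\SGen_\A(V)=\A$, so \cite[Thm. 5.19]{AMP} does not
detect $V$.
\end{example}

\begin{example}
Condition (c2) of Theorem \ref{thm:main} cannot be omitted. Let $\Lambda$ be the path algebra
of the quiver $1\rightleftarrows2$ modulo the paths of length two, let
$\A=\modd(\Lambda)$, and let $S$ be a simple module. Then $\Ext^1_\Lambda(S,S)=0$ and
$\Ext^2_\Lambda(S,S)\neq0$. So $S$ is quasi-tilting, with $\G=\add(S)$. The subobjects of $S$
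in the heart $\B$ of Section \ref{sub:param} lie in $\G$, and hence $S$ is simple in $\B$.
Since $\B$ is $\Hom$-finite, each of its objects has a maximal subobject in $\G$. As $\G$ is
closed under extensions, it is a torsion class of $\B$. By Theorem \ref{thm:AET},
$\C=\G\star\Sigma^{-1}\G$ is the heart of an interval with $\bt_2\leq\Sigma^{-2}\bt_1$. The
nonzero objects of $\C\cap\A$ are the powers of $S$. They satisfy (c1), but not (c2), because
$\Hom(S,\Sigma^2S)\neq0$. Therefore $\C$ has no nonzero extended tilting object.
\end{example}

\begin{thebibliography}{99}

\bibitem{AET} T. Adachi, H. Enomoto, M. Tsukamoto. Intervals of $s$-torsion pairs in
extriangulated categories with negative first extensions. \emph{Math. Proc. Camb. Philos.
Soc.}, 174(3):451--469, 2023.

\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten. $\tau$-tilting theory. \emph{Compos. Math.},
150(3):415--452, 2014.

\bibitem{AH} L. Angeleri H\"ugel, M. Hrbek. Silting modules over commutative rings.
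\emph{Int. Math. Res. Not.}, 2017(13):4131--4151, 2017. Numbering as in arXiv:1602.04321.

\bibitem{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria. Silting modules. \emph{Int. Math.
Res. Not.}, 2016(4):1251--1284, 2016.

\bibitem{AMP} A. Argud\'in-Monroy, O. Mendoza, C.E. Parra. Tilting objects in the extended
heart of a $t$-structure. \emph{Preprint}, arXiv:2503.20604v2.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. \emph{Ast\'erisque},
100, 1982.

\bibitem{BB} S. Brenner, M.C.R. Butler. Generalizations of the Bernstein-Gelfand-Ponomarev
reflection functors. \emph{Representation theory II}, Lecture Notes in Math. 832:103--169,
1980.

\bibitem{CHZ} X.-W. Chen, Z. Han, Y. Zhou. Derived equivalences via HRS-tilting. \emph{Adv.
Math.}, 354:106749, 2019.

\bibitem{CF} R. Colpi, K.R. Fuller. Tilting objects in abelian categories and quasitilted
rings. \emph{Trans. Amer. Math. Soc.}, 359(2):741--765, 2007.

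\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso. $\tau$-tilting finite algebras, bricks, and
$g$-vectors. \emph{Int. Math. Res. Not.}, 2019(3):852--892, 2019.

\bibitem{Fr} P. Freyd. Representations in abelian categories. \emph{Proc. Conf. Categorical
Algebra (La Jolla, 1965)}, Springer, 95--120, 1966.

\bibitem{GNP} M. Gorsky, H. Nakaoka, Y. Palu. Positive and negative extensions in
extriangulated categories. \emph{Preprint}, arXiv:2103.12482, 2021.

\bibitem{HRS} D. Happel, I. Reiten, S.O. Smal{\o}. Tilting in abelian categories and
quasitilted algebras. \emph{Mem. Amer. Math. Soc.}, 120(575), 1996.

\bibitem{KV} B. Keller, D. Vossieck. Sous les cat\'egories d\'eriv\'ees. \emph{C. R. Acad.
Sci. Paris S\'er. I Math.}, 305(6):225--228, 1987.

\bibitem{LZ} C. Liu, Y. Zhou. A silting theorem for extended module categories.
\emph{Preprint}, arXiv:2611.10849, 2026.

\bibitem{MS} F. Marks, J. \v{S}\v{t}ov\'i\v{c}ek. Universal localizations via silting.
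\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 149(2):511--532, 2019.

\bibitem{NP} H. Nakaoka, Y. Palu. Extriangulated categories, Hovey twin cotorsion pairs and
model structures. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 60(2):117--193, 2019.

\bibitem{PS} C.E. Parra, M. Saor\'in. The HRS tilting process and Grothendieck hearts of
$t$-structures. \emph{Representations of algebras, geometry and physics}, Amer. Math. Soc.,
209--241, 2021.

\bibitem{PSV} C.E. Parra, M. Saor\'in, S. Virili. Tilting preenvelopes and cotilting precovers
in general abelian categories. \emph{Algebr. Represent. Theory}, 26(4):1087--1140, 2023.

\bibitem{R} W. Rump. $*$-modules, tilting, and almost abelian categories. \emph{Comm.
Algebra}, 29(8):3293--3325, 2001.

\bibitem{WZ} J. Wei, Y. Zhou. AIR tilting subcategories of extended hearts. \emph{Preprint},
arXiv:2512.13218, 2025.

\bibitem{Zh} Y. Zhou. Tilting theory for extended module categories. \emph{Preprint},
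arXiv:2411.15473, 2024.

\end{thebibliography}
\end{document}
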